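# A short proof of the Katsnelson–Nazaikinskii theorem on partial spectral flow in graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsnelson and Nazaikinskii proved that, when an integer magnetic flux is threaded through a graphene tube, the partial spectral flow of the tight-binding Hamiltonian in each valley equals the spectral flow of the corresponding Dirac operator. We give a short, self-contained proof. The Stone–Weierstrass theorem assigns each low-lying eigenvector to a valley, uniformly in the lattice spacing. The sum defining the partial spectral flow then telescopes, and the theorem reduces to counting the integers in an interval. No estimates of Fourier coefficients, homotopies, or continuum limits of operators are needed.

**Keywords:** Spectral flow · Graphene · Tight-binding model · Aharonov–Bohm effect

## 1 Introduction

Topological invariants in condensed matter physics are often computed in a continuum approximation, and one must then ask what they say about the underlying crystal. The spectral flow [1,2] is a case in point. For a Dirac operator with suitable boundary conditions, the insertion of a flux quantum carries a net number of levels through zero, as shown by Prokhorova [3] and by Katsnelson and Nazaikinskii [4]. On a finite lattice, the initial and final Hamiltonians are unitarily equivalent matrices, and so this number vanishes. Levels can nevertheless rise at one conical point and sink at the other, as in the Nielsen–Ninomiya picture of the chiral anomaly [5].

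Katsnelson and Nazaikinskii [6] made this precise for a graphene tube. They defined the *partial spectral flow* along a subspace and proved that, along either valley, it reproduces the Dirac answer [6, Theorem 2]. Theirs is the only proof known to us. It constructs a plane-wave basis on a doubled lattice and diagonalizes the Hamiltonian in it. It then bounds the discrete Fourier coefficients of a gauge factor uniformly in the lattice spacing and removes that factor by a homotopy invariance theorem. Finally, it proves that the restricted lattice operators converge to the restricted Dirac operators.

Here we replace these steps with three observations.

1. If each low-lying eigenvector is close to a subspace or to its orthogonal complement, then the partial spectral flow can be read off at the endpoints. This makes both the homotopy and the continuum limit unnecessary.
2. An approximation of the gauge factor in the *uniform* norm is valid on all lattices at once. This makes the Fourier estimates unnecessary.
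3. At fixed angular momentum, the Hamiltonian is a linear combination of two involutions whose product is a cyclic permutation. This isolates the low-lying levels without the doubled lattice and its basis.

From [6] we keep the definitions, the gauge transformation, and the idea of locating the low-lying eigenvectors relative to the valley subspaces. The eigenvectors themselves also appear there, but we assume no result of that paper. The reduction of a zigzag ribbon to a chain is standard. Gapless valley modes produced by an edge potential equal to the hopping energy were studied by Yao, Yang, and Niu [7] and by Li [8], who wrote down the sign pattern $\chi$ used in Sec. A.1. Studying two reflections through their product is a classical device (cf. [9]).

## 2 Reminder: Hamiltonians of a graphene tube in a magnetic field

The model is that of [6]. The tube is the cylinder $X=[0,L]\times(\mathbb R/l\mathbb Z)$, where
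$$
L=3aM,\qquad l=\sqrt3\,aN
$$
and $M,N$ are positive integers. The lengths $L$ and $l$ stay fixed as the bond length $a$ tends to zero.

The honeycomb lattice $X_a\subset X$ lies on the $4M$ circles
$$
x_1\in\{\tfrac a2,\ a,\ 2a,\ \tfrac{5a}2\}+3a\,\{0,1,\dots,M-1\},
$$
which we call *columns* and number from left to right. Each column carries $N$ equally spaced sites. The odd columns form the sublattice $X_B$, and the even ones form $X_A$. A site in either of the columns $2j-1$ and $2j$ is bonded to two sites of the other, displaced from it by $\pm l/(2N)$ in $x_2$. The columns $2j$ and $2j+1$ are joined by bonds parallel to the axis, one per site. The inner product on $\mathcal H_a=\ell^2(X_a)$ is the average of $\overline{\psi}\widetilde\psi$ over the sites.

The magnetic potential $\mathrm A(x,t)=(A_1,A_2)$, $t\in[0,1]$, is smooth in $x$ and jointly continuous. It satisfies $\partial_1A_2=\partial_2A_1$ and $\mathrm A(x,0)=0$. Its flux is
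$$
2\pi q(t)=\int_0^lA_2(x,t)\,dx_2,
$$
and we assume that $q:=q(1)$ is an integer.

The tight-binding Hamiltonian with hopping parameter $\gamma_0>0$ is
$$
[\widehat H_t\psi](x)=\gamma_0\sum_y \exp\Bigl(-i\int_x^y\mathrm A(\cdot,t)\Bigr)\psi(y),\tag{1}
$$
where $y$ runs over the three neighbors of $x$ and the integral is taken along the bond. In the first and last columns, the boundary condition replaces the missing neighbor by $y=x$. (This term is a diagonal entry of a self-adjoint matrix and carries no magnetic phase. The same convention underlies the gauge transformation in [6].)

Let $v=3a\gamma_0/2$ and $\Pi_j=-i\partial_j-A_j(x,t)$. The Dirac Hamiltonians of the two valleys are the self-adjoint operators
$$
\widehat D^\pm_t=v\begin{pmatrix}0&\Pi_1\pm i\Pi_2\\ \Pi_1\mp i\Pi_2&0\end{pmatrix},
\qquad u_A=-iu_B\ \text{ for } x_1=0,L,\tag{2}
$$
acting on $u=(u_B,u_A)^T\in L^2(X)\oplus L^2(X)$. We use the measure $dx/(2Ll)$ on $X$.

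## 3 Main results

### 3.1 Partial spectral flow and a counting rule

Let $\{B_t\}_{t\in[0,1]}$ be self-adjoint operators on a Hilbert space, and let $P$ be the orthogonal projection onto a closed subspace $\mathcal M$. We write $E(B_t,J)$ for the spectral projection of $B_t$ on an interval $J$. The next two definitions are from [6].

**Definition 1.** The family is *$\mathcal M$-tame* if, for some $\delta>0$,

- (i) $(i-B_t)^{-1}$ is norm continuous in $t$;
- (ii) every $B_t$ has discrete spectrum in $(-\delta,\delta)$;
- (iii) $\|[P,E(B_t,J)]\|<\frac14$ for all $t$ and all intervals $J\subset(-\delta,\delta)$.

Let $\alpha,\beta\in(-\delta,\delta)$ lie outside the spectrum of $B_t$, and let $J$ be the interval between them. By $m_t(\alpha,\beta)$ we denote $\operatorname{sign}(\alpha-\beta)$ times the positive index of inertia of the form $(u,(2P-1)u)$ on the range of $E(B_t,J)$.

By (i), (ii), and compactness, one can choose a partition $0=t_0<\dots<t_{p+1}=1$ and levels $\mu_1,\dots,\mu_{p+1}\in(-\delta,\delta)$ with the following properties. The level $\mu_j$ is outside the spectrum of $B_t$ for $t\in[t_{j-1},t_j]$. Moreover, $\mu_1=\mu_{p+1}\le0$, and neither $B_0$ nor $B_1$ has spectrum in $[\mu_1,0)$.

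**Definition 2.** The *partial spectral flow* of an $\mathcal M$-tame family along $\mathcal M$ is
$$
\operatorname{sf}_{\mathcal M}\{B_t\}=\sum_{j=1}^p m_{t_j}(\mu_j,\mu_{j+1}).\tag{3}
$$
When $\mathcal M$ is the whole space, this is the ordinary spectral flow $\operatorname{sf}\{B_t\}$.

We will compute all flows by the following rule.

**Proposition 1** (see Sec. 4.1 for the proof). *Let (i) and (ii) hold, and let $I_0\subset I$ be finite sets. Suppose that each $B_t$ has orthonormal eigenvectors $\psi_n(t)$, $n\in I$, whose eigenvalues $\lambda_n(t)$ are continuous in $t$, and that*

- (a) *every eigenvector of $B_t$ with eigenvalue in $(-\delta,\delta)$ is a linear combination of the $\psi_n(t)$;*
- (b) *$\psi_n(t)$ is at distance less than $1/(8|I|)$ from $\mathcal M$ if $n\in I_0$, and from $\mathcal M^\perp$ if $n\notin I_0$.*

*Then the family is $\mathcal M$-tame, and for every choice of the partition and levels,*
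$$
\operatorname{sf}_{\mathcal M}\{B_t\}=\#\{n\in I_0:\lambda_n(1)\ge0\}-\#\{n\in I_0:\lambda_n(0)\ge0\}.\tag{4}
$$

### 3.2 Aharonov–Bohm effect on the lattice and in the continuum

Put $e_n(x)=e^{2\pi inx_2/l}$, and for $m,n\in\mathbb Z$ define unit vectors in $\mathcal H_a$ by
$$
\varphi_{mn}(x)=\begin{cases}e^{i\pi mx_1/L}e_n(x),&x\in X_B,\\ e^{-i\pi mx_1/L}e_n(x),&x\in X_A.\end{cases}
$$
Let $\overline m=2M$, and let $\overline n$ be the integer nearest to $N/3$. The *valley subspaces* of radius $d$ are
$$
\mathcal L^\pm=\operatorname{Lin}\{\varphi_{mn}:(m-\overline m)^2+(n\mp\overline n)^2\le d^2\}.
$$

**Theorem 1.** *There is a $d_0>0$, depending only on $L$, $l$, and $\mathrm A$, such that the following holds whenever $d\ge d_0$ and $N>6d+2$. The subspaces $\mathcal L^+$ and $\mathcal L^-$ are orthogonal. The family $\{\widehat H_t\}$ is tame with respect to each of $\mathcal L^+$, $\mathcal L^-$, $\mathcal L^+\oplus\mathcal L^-$, and $(\mathcal L^+\oplus\mathcal L^-)^\perp$, and*
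$$
\operatorname{sf}_{\mathcal L^\pm}\{\widehat H_t\}=\operatorname{sf}\{\widehat D_t^\pm\}=\mp q,
\qquad
\operatorname{sf}_{(\mathcal L^+\oplus\mathcal L^-)^\perp}\{\widehat H_t\}=0.
$$

For fixed $d$, the condition on $N$ holds for all sufficiently small $a$. Thus Theorem 1 contains [6, Theorem 2], where $N$ is taken to be divisible by $3$ and our $\mathcal L^+,\mathcal L^-,\widehat D^+_t,\widehat D^-_t$ are denoted by $\mathcal L,\mathcal L',\widehat D_t,\widehat D'_t$.

### 3.3 Proof of Theorem 1

**A.** The field $\mathrm A-(0,2\pi q(t)/l)$ has zero curl and zero circulation around the tube. Its integral $F(x,t)$ from a fixed base point to $x$ is therefore single-valued and continuous on $X\times[0,1]$. Put $U_t=e^{iF(\cdot,t)}$. By (1) and (2), the operators $U_t^{-1}\widehat H_tU_t$ and $U_t^{-1}\widehat D^\pm_tU_t$ are the Hamiltonians with the constant potential $(0,2\pi q(t)/l)$.

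**B.** Fix an integer $r\ge\max_t|q(t)|+l/L+1$, and let
$$
I_\pm=\{n\in\mathbb Z:|n\mp\overline n|\le r\},\qquad I=I_+\cup I_-.
$$
Separation of variables gives the low-lying levels of both models.

**Lemma 1** (see Sec. A.1 for the proof). *For each $n\in\mathbb Z$, the function $\psi_n(t)=U_t\varphi_{\overline mn}$ is an eigenvector of $\widehat H_t$ with eigenvalue*
$$
\lambda_n(t)=\gamma_0\Bigl(1-2\cos\frac{\pi(n-q(t))}N\Bigr).
$$
*Every eigenvector with eigenvalue of modulus less than $\gamma_0/M$ is a linear combination of the $\psi_n(t)$, $n\in I$.*

**Lemma 2** (see Sec. A.2 for the proof). *The families $\{\widehat D_t^\pm\}$ satisfy (i) and have discrete spectrum. The functions $U_te_n\,(1,-i)^T$ are orthonormal eigenvectors of $\widehat D^\pm_t$ with eigenvalues $\pm2\pi v(n-q(t))/l$. Every eigenvector with eigenvalue of modulus less than $\pi v/L$ is a linear combination of those with $|n|\le r$.*

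**C.** We now choose $d_0$. Consider the finite sums
$$
g_t(x)=\sum_{0\le j\le s,\ |k|\le s}c_{jk}(t)\cos\frac{\pi jx_1}L\;e_k(x)
$$
with continuous coefficients $c_{jk}$. They form a unital algebra closed under complex conjugation. This algebra separates the points of the compact space $X\times[0,1]$, because $\cos(\pi x_1/L)$ is injective on $[0,L]$. By the Stone–Weierstrass theorem, one of these sums satisfies
$$
\max_{x,t}|U_t(x)-g_t(x)|<\varepsilon:=\frac1{8(4r+2)}.
$$
Let $s$ be its degree, and set $d_0=r+2s$. The lattice has played no part in this choice.

Since the cosine is even, on both sublattices we have
$$
2\cos\frac{\pi jx_1}L\;e_k\,\varphi_{\overline mn}=\varphi_{\overline m+j,\,n+k}+\varphi_{\overline m-j,\,n+k}.
$$
Hence $g_t\varphi_{\overline mn}\in\mathcal L^\pm$ for $n\in I_\pm$ and $d\ge d_0$. It follows that
$$
\operatorname{dist}(\psi_n(t),\mathcal L^\pm)\le\|(U_t-g_t)\varphi_{\overline mn}\|<\varepsilon,\qquad n\in I_\pm.\tag{5}
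$$

**D.** Summation over each column shows that $\varphi_{mn}\perp\varphi_{m'n'}$ unless $n\equiv n'\pmod N$. The condition $N>6d+2$ gives $d<\overline n$ and $2\overline n+2d<N$. So the integers within distance $d$ of $\overline n$ and those within distance $d$ of $-\overline n$ are all distinct modulo $N$. Consequently, $\mathcal L^+\perp\mathcal L^-$, and the $4r+2$ vectors $\psi_n(t)$, $n\in I$, are orthonormal.

Conditions (i) and (ii) hold for the continuous matrix family $\widehat H_t$. By Lemma 1 and (5), Proposition 1 applies with $\delta=\gamma_0/M$ to each of the pairs
$$
(\mathcal M,I_0)=(\mathcal L^\pm,\,I_\pm),\qquad(\mathcal L^+\oplus\mathcal L^-,\,I),\qquad((\mathcal L^+\oplus\mathcal L^-)^\perp,\,\varnothing).
$$
This proves all the tameness assertions. The last pair has zero flow, because $I_0$ is empty.

**E.** It remains to count. Write $n\in I_\pm$ as $n=\pm(\overline n+k)$ with $|k|\le r$. The number $y=\overline n+k\mp q(t)$ differs from $N/3$ by less than $2r<N/3$, so $0<y<N$. Thus $\lambda_n(t)=\gamma_0(1-2\cos(\pi y/N))$ is nonnegative exactly when $y\ge N/3$, that is, when
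$$
k\ge\pm q(t)+\theta,\qquad \theta=N/3-\overline n\in[-\tfrac13,\tfrac13].\tag{6}
$$
The right-hand side lies in $[-r,r]$ and changes by the integer $\pm q$ between $t=0$ and $t=1$. The number of solutions $k$ therefore changes by $\mp q$, and (4) gives $\operatorname{sf}_{\mathcal L^\pm}\{\widehat H_t\}=\mp q$.

For $\widehat D_t^\pm$, apply Proposition 1 to the eigenvectors of Lemma 2 with $|n|\le r$. Here $\mathcal M$ is the whole space and all indices are counted. The eigenvalue with $n=\pm k$ is nonnegative exactly when $k\ge\pm q(t)$. This is (6) with $\theta=0$, so $\operatorname{sf}\{\widehat D^\pm_t\}=\mp q$ as well. ∎

## 4 Counting rule: Details

### 4.1 Proof of Proposition 1

Fix $t$ and an interval $J\subset(-\delta,\delta)$. By (a), $E=E(B_t,J)$ is the projection onto the span of those $\psi_n$ for which $\lambda_n\in J$. Let $Q$ be the projection onto the span of those among them with $n\in I_0$. Then
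$$
PE-Q=\sum_{n:\ \lambda_n\in J}\bigl(P\psi_n-\mathbf 1_{I_0}(n)\psi_n\bigr)\,(\psi_n,\,\cdot\,),
$$
and so $\|PE-Q\|<\frac18$ by (b). Since $[P,E]=(PE-Q)-(PE-Q)^*$, condition (iii) follows.

On the range of $E$, the forms $(u,(2P-1)u)$ and $(u,(2Q-1)u)$ differ by at most $\frac14\|u\|^2$. The first form is therefore positive definite on the range of $Q$ and negative definite on that of $E-Q$. Its positive index is thus $\operatorname{rank}Q$. In terms of
$$
\nu(t,\mu)=\#\{n\in I_0:\lambda_n(t)\ge\mu\},
$$
this says that $m_t(\alpha,\beta)=\nu(t,\beta)-\nu(t,\alpha)$.

No $\lambda_n(t)$ meets $\mu_j$ on $[t_{j-1},t_j]$, so $\nu(t,\mu_j)$ is constant there. Hence the sum (3) telescopes:
$$
\sum_{j=1}^p\bigl[\nu(t_j,\mu_{j+1})-\nu(t_j,\mu_j)\bigr]=\nu(1,\mu_{p+1})-\nu(0,\mu_1).
$$
Since $\mu_{p+1}=\mu_1$ and the endpoint operators have no spectrum in $[\mu_1,0)$, this equals $\nu(1,0)-\nu(0,0)$. ∎

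### 4.2 Independence of the choices

Proposition 1 already shows that our flows do not depend on the partition and levels. For completeness, we verify that Definition 2 is unambiguous for any tame family, so that the choice of $\delta$ is also immaterial. This fact is part of [6, Theorem 1], and the argument follows the pattern of [2,6].

Let $\Gamma=2P-1$, and let $E=E(B_t,J)$ be as in the definition of $m_t$. By (iii), $\|(1-E)\Gamma E\|<\frac12$. Since $\Gamma$ is unitary, $\|E\Gamma u\|\ge\frac{\sqrt3}2\|u\|$ on the range of $E$. As long as $\alpha$ and $\beta$ avoid the spectrum, $E$ is continuous in $t$ and the form is nondegenerate, so $m_t(\alpha,\beta)$ is constant.

Cutting $J$ in two gives $E=E_1+E_2$. The diagonal blocks of $E\Gamma E$ then have no eigenvalues of modulus below $\frac{\sqrt3}2$, while the off-diagonal part has norm less than $\frac12$. The latter can thus be scaled to zero without changing the index. Hence $m_t(\alpha,\beta)+m_t(\beta,\gamma)=m_t(\alpha,\gamma)$.

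Given two systems of levels $\mu_j$ and $\widetilde\mu_j$, use the larger $\delta$ and a common refinement of the partitions, which only adds zero terms to (3). Put $k_j=m_t(\mu_j,\widetilde\mu_j)$ for $t\in[t_{j-1},t_j]$. The $j$th terms of the two sums differ by $k_j-k_{j+1}$, and $k_1=k_{p+1}=0$ by the endpoint condition. So the sums agree.

## 5 Conclusions

The lattice and Dirac flows coincide because the signs of the low-lying levels in both models are governed by the same inequality (6). The only approximation in the proof is made in step C, on the continuous cylinder. It uses nothing about the gauge factor beyond continuity. Once the valley radius $d$ has been chosen there, the requirement that the lattice be sufficiently fine takes the explicit form $N>6d+2$.

## Appendix A: Two eigenvalue computations

### A.1 Proof of Lemma 1

Regard $f\in\mathbb C^{4M}$ as a function of the column number. By (1) and step A,
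$$
U_t^{-1}\widehat H_tU_t\,(fe_n)=\gamma_0\bigl((S+c_nR)f\bigr)e_n,\qquad c_n=2\cos\frac{\pi(n-q(t))}N,
$$
where $R$ and $S$ are the matrices of the involutions
$$
R=(1\ 2)(3\ 4)\cdots(4M-1\ \ 4M),\qquad S=(2\ 3)(4\ 5)\cdots(4M-2\ \ 4M-1).
$$
Indeed, the two slanted bonds at a site contribute $c_nR$, and the axial bond contributes $S$. The fixed points $1$ and $4M$ of $S$ express the boundary condition.

The $4$-periodic vector $\chi=(1,-1,-1,1,\dots)$ satisfies $S\chi=\chi$ and $R\chi=-\chi$. Substituting the column positions into the definition of $\varphi_{mn}$ gives $\varphi_{\overline mn}=e^{i\pi/3}\chi e_n$. This proves the first assertion.

By the discrete Fourier transform in each column, $\mathcal H_a$ is the orthogonal sum of the spaces $\mathbb C^{4M}e_n$ over any $N$ consecutive integers $n$. We choose those with $-N/2<n-q(t)\le N/2$, so that $c_n\ge0$.

The product $SR$ is a single cycle of length $4M$:
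$$
1\to3\to\dots\to4M-1\to4M\to4M-2\to\dots\to2\to1.
$$
Its eigenvalues are the $4M$th roots of unity $\zeta$, each simple, and $\chi$ belongs to $\zeta=-1$. For $\zeta=1$ we have $|1+c_n\zeta|\ge1$. For $\zeta\ne\pm1$,
$$
|1+c_n\zeta|=|\overline\zeta+c_n|\ge|\operatorname{Im}\zeta|\ge\sin\frac\pi{2M}\ge\frac1M.
$$
Therefore, on the invariant subspace $\chi^\perp$,
$$
\|(S+c_nR)f\|=\|(1+c_nSR)f\|\ge\|f\|/M.
$$
So all eigenvalues of modulus less than $\gamma_0/M$ come from the vectors $\chi e_n$.

Finally, put $y=|n-q(t)|$. The function $1-2\cos(\pi y/N)$ is convex on $[0,N/2]$ and agrees with the linear function $3y/N-1$ at $y=0$ and $y=N/3$. Hence $|\lambda_n(t)|\ge\gamma_0|3y/N-1|$. If $|\lambda_n(t)|<\gamma_0/M$, then
$$
|y-N/3|<\frac N{3M}<\frac lL,
$$
and so $n\in I$ by the choice of $r$. ∎

### A.2 Proof of Lemma 2

The difference $\widehat D^\pm_t-\widehat D^\pm_0$ is bounded and norm continuous in $t$, which gives (i). The rest is the usual separation of variables (cf. [6, Appendix A]). The functions
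$$
\cos\frac{\pi mx_1}L\,e_n\begin{pmatrix}1\\-i\end{pmatrix}\quad(m\ge0),\qquad
\sin\frac{\pi mx_1}L\,e_n\begin{pmatrix}-i\\1\end{pmatrix}\quad(m\ge1),\qquad n\in\mathbb Z,
$$
form an orthogonal basis and satisfy the boundary condition in (2). Put $\kappa=2\pi(n-q(t))/l$. For $m\ge1$, the operator $U_t^{-1}\widehat D^\pm_tU_t$ acts on the two functions with indices $(m,n)$ by the matrix
$$
v\begin{pmatrix}\pm\kappa&-i\pi m/L\\ i\pi m/L&\mp\kappa\end{pmatrix},
$$
whose eigenvalues have modulus $v\sqrt{\kappa^2+(\pi m/L)^2}\ge\pi v/L$. For $m=0$, there is one function, with eigenvalue $\pm v\kappa$. Thus the spectrum is discrete. If $|\kappa|<\pi/L$, then $|n-q(t)|<l/(2L)$, and so $|n|\le r$. ∎
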